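\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{remark}{\vspace{4pt}\noindent\textbf{Remark.}}{\qed\vspace{4pt}}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\numberwithin{equation}{section}

\begin{document}
\title{Infinitesimal lifting and the components of arc spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nicaise and Sebag on the
irreducible components of arc schemes over an arbitrary field. It
rests on the fact that the arc scheme of a formally smooth affine
scheme is a retract of an affine space over that scheme. The same
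fact yields Kolchin's Irreducibility Theorem without uniformization,
and the approximation of arcs by curves without Greenberg's theorem.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to determine the irreducible
components of \textit{arc schemes} directly from the definition of
smoothness.

\bigskip

Let $X$ be a scheme of finite type over a field $k$, and let $\LL(X)$
be its arc scheme. In characteristic zero, $\LL(X)$ is irreducible
whenever $X$ is: this is \textit{Kolchin's Irreducibility Theorem}
\cite[Ch.\,IV, Prop.\,10]{kolchin}. It has been reproved by means of
local uniformization \cite{gillet}, of normalization \cite[2.12]{IK},
and of resolution of singularities \cite{NS05}, \cite[3.3]{EM}. It
fails in positive characteristic \cite[Rmq.\,1]{NS05}, but Reguera
showed that, over a perfect field, one recovers it by discarding the
arcs contained in the singular locus \cite[2.9]{Reguera}.

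The case of an arbitrary field was settled by Nicaise and Sebag
\cite[3.15]{NS}. Write $nSm(X)$ for the locus where $X$ is not smooth
over $k$. Their main theorem says that \textit{the irreducible
components of $\LL(X)\setminus\LL(nSm(X))$ correspond bijectively to
the geometrically reduced irreducible components of $X$}. We prove it
below as Corollary \ref{field}. Our argument needs no base field and
no finiteness condition, so that we obtain a more general statement
(Theorem \ref{main}).

\bigskip

The simplest earlier proof that we know is the one in \cite{NS}. It
has two parts. The first moves the origin of an arc into the smooth
locus by a translation of the parameter. This idea comes from the
proof of \cite[2.12]{IK}, and we keep it (Lemma \ref{shift}). The
second part shows that the arc scheme of a smooth integral scheme is
integral. For this one chooses local \'etale coordinates, proves that
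jet schemes commute with \'etale base change, computes the jet schemes
of affine space, and passes to the limit; see \cite[2.5(3) and
3.1(1)]{NS}, or \cite[\S2--3]{EM}.

Our simplification is to replace this whole chain by one use of the
following property. It is the definition of formal smoothness
\cite[17.1.1]{ega44} applied to each $n$ in turn, and smooth algebras
are formally smooth by definition \cite[17.3.1]{ega44}.

\begin{lemma}[Infinitesimal lifting]\label{lift}
Let $R$ be a formally smooth algebra over a ring $k$, and let
$C_{n+1}\to C_n$, $n\geq 1$, be surjections of $k$-algebras whose
kernels have square zero. Then every $k$-morphism $R\to C_1$ lifts to
$\varprojlim C_n$.
\end{lemma}

We use it to lift the universal arc to a polynomial ring over $R$.
This makes the ring of functions on $\LL(\Spec R)$ a retract of that
polynomial ring (Proposition \ref{retract}), hence a domain if $R$ is
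one. Geometrically, the arcs of an ambient affine space with origin on
a smooth affine scheme $X$ form an affine space over $X$, and a formal
tubular neighbourhood projects them onto $\LL(X)$. Neither coordinates
nor jet schemes appear in the resulting proof.

Splitting a surjection by formal smoothness is a standard device, and
Vojta applies it to another map between arc algebras
\cite[3.5]{vojta}. For formally smooth schemes in characteristic zero,
integrality of the arc scheme was obtained by differential algebra in
\cite[3.4]{NS}, following \cite[1.27]{gillet}. We are not aware of an
earlier proof by means of the retraction.

\bigskip

The retraction also allows us to remove the two deepest inputs of
\cite{NS}. Kolchin's theorem for arbitrary schemes in characteristic
zero \cite[3.6(2)]{NS} is proved there with Zariski's Uniformization
Theorem; here one normalized blow-up suffices (Theorem \ref{kolchin}).
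The density of arcs lying on curves \cite[3.12]{NS} is proved there
with two applications of Greenberg's Approximation Theorem \cite{Gr};
here Hensel's Lemma suffices (Theorem \ref{approx}).

\bigskip

The paper is organized as follows. Section \ref{sec-def} fixes the
definitions, and Section \ref{sec-basic} establishes the retraction
and the translation. Section \ref{sec-diff}, which is not used
afterwards, gives a brief proof of the characterization of formally
unramified morphisms in \cite[2.5(1)]{NS}. The main theorem is proved
in Section \ref{sec-decomp}; its proof depends only on Sections
\ref{sec-def} and \ref{sec-basic}. The two further applications occupy
Sections \ref{sec-kolchin} and \ref{sec-curves}.

\subsection*{Notation}
Rings are commutative. Unless stated otherwise, $k$ is an arbitrary
ring, and algebras, schemes and morphisms are over $k$. The residue
field at a point $x$ is denoted by $k(x)$. Closed subsets carry their
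reduced structure. The empty space is not irreducible.

If $X$ is of finite type over a field $k$, we call an irreducible
component of $X$ with generic point $\xi$ \textit{geometrically
reduced} if the $k$-algebra $\OO_{X,\xi}$ is geometrically reduced.
For reduced $X$, this just says that the component is a geometrically
reduced scheme.

\section{Arc schemes}

\subsection{Definition}\label{sec-def}
A general reference for this subsection is \cite[\S1 and \S4]{vojta}.

\vspace{5pt}\noindent $\ast$ The \textit{arc algebra} $A(R)$ of a
$k$-algebra $R$ is defined by the universal property
$$\Hom_k(A(R),C)=\Hom_k(R,C[[t]])$$
for all $k$-algebras $C$. The identity of $A(R)$ corresponds to the
\textit{universal arc}
$$u:R\to A(R)[[t]]:r\mapsto \sum_{n\geq 0}r_nt^n.$$
The elements $r_n$ generate $A(R)$, and $r\mapsto r_0$ makes $A(R)$
into an $R$-algebra.

\vspace{5pt}\noindent $\ast$ A power series is a unit iff its constant
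term is, so $A(S^{-1}R)=S^{-1}A(R)$ for every multiplicative subset
$S$ of $R$. Hence, for any scheme $X$, the spectra of the arc algebras
of its affine open subschemes glue to a scheme $\LL(X)$, the
\textit{arc scheme} of $X$. It comes with a morphism
$\pi_0:\LL(X)\to X$ such that $\pi_0^{-1}(V)=\LL(V)$ for $V$ open in
$X$.

\vspace{5pt}\noindent $\ast$ A point $\varphi$ of $\LL(X)$ with
residue field $K$ defines an arc $\Spec K[[t]]\to X$. We write
$\varphi(0)$ and $\varphi(\eta)$ for the images of the closed and the
generic point. Thus $\varphi(0)=\pi_0(\varphi)$, and $\varphi(\eta)$
specializes to $\varphi(0)$. If $X=\Spec R$, we also write $\varphi$
for the morphism $R\to K[[t]]$, and $a(\varphi)\in K$ for the value at
$\varphi$ of an element $a$ of $A(R)$.

\vspace{5pt}\noindent $\ast$ If $Y$ is closed in $X$, then
$$\LL(Y)=\{\varphi\in\LL(X)\mid \varphi(\eta)\in Y\}$$
is closed in $\LL(X)$. It is locally defined by the $r_n$, with
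$n\geq 0$ and $r$ in the ideal of $Y$.

\vspace{5pt}\noindent $\ast$ With $C[t]/(t^{m+1})$ in place of
$C[[t]]$, one obtains the algebras $A_m(R)$, the \textit{jet schemes}
$\LL_m(X)$, and truncation morphisms $\pi_m:\LL(X)\to\LL_m(X)$. We put
$A_\infty(R)=A(R)$. Jets occur only in Sections \ref{sec-diff} and
\ref{sec-curves}.

\subsection{Two basic properties}\label{sec-basic}

\begin{prop}[Retraction]\label{retract}
Let $R$ be a formally smooth $k$-algebra, and put $A=A(R)$. There
exist a polynomial algebra $B=R[T_i]_{i\in I}$ and morphisms of
$R$-algebras
$$A\stackrel{\rho}{\longrightarrow}B\stackrel{q}{\longrightarrow}A$$
with $q\circ\rho=\mathrm{id}$. In particular, if $\pp$ is a prime
ideal of $R$, then $\pp A$ is a prime ideal of $A$ lying over $\pp$.
\end{prop}
\begin{proof}
Take any surjection of $R$-algebras $q:B\to A$ with $B$ a polynomial
algebra, and let $J$ be its kernel. Write $J[[t]]$ for the ideal of
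series with coefficients in $J$, and put
$$C_n=B[[t]]/t^nJ[[t]]\qquad(n\geq 1).$$
An element of $C_n$ is a series whose first $n$ coefficients lie in
$B$ and whose other coefficients lie in $A$. So
$\varprojlim C_n=B[[t]]$, and $C_1$ is the ring of pairs
$(b,\alpha)\in B\times A[[t]]$ with $q(b)=\alpha(0)$. The kernel of
$C_{n+1}\to C_n$ has square zero, because $2n\geq n+1$.

By Lemma \ref{lift}, the morphism $R\to C_1:r\mapsto(r,u(r))$ lifts to
a morphism $v:R\to B[[t]]$. Let $\rho:A\to B$ correspond to $v$, so
that $v(r)=\sum\rho(r_n)t^n$. That $v$ is a lift means that
$\rho(r_0)=r$ and $q(\rho(r_n))=r_n$ for all $r$ and $n$. Hence $\rho$
is $R$-linear and $q\circ\rho=\mathrm{id}$.

Reducing modulo $\pp$, we find that $A/\pp A$ is an
$R/\pp$-subalgebra of the domain $(R/\pp)[T_i]_{i\in I}$. This gives
the last assertion.
\end{proof}

The next lemma is the argument of Ishii and Koll\'ar \cite[2.12]{IK},
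in the form given to it in \cite[3.6(1)]{NS}.

\begin{lemma}[Translation]\label{shift}
For any scheme $X$, each point $\varphi$ of $\LL(X)$ is a
specialization of a point $\psi$ with
$\psi(0)=\psi(\eta)=\varphi(\eta)$.
\end{lemma}
\begin{proof}
We may assume that $X=\Spec R$. Let $K$ be the residue field of
$\varphi$. The morphism
$$R\to K[[s]][[t]]:r\mapsto\varphi(r)(s+t)$$
defines a morphism $\Spec K[[s]]\to\LL(X)$ sending the closed point to
$\varphi$. Let $\psi$ be the image of the generic point. The series
$\varphi(r)(s+t)$ and its constant term $\varphi(r)(s)$ each vanish
iff $\varphi(r)=0$, so $\psi(\eta)=\psi(0)=\varphi(\eta)$.
\end{proof}

\subsection{Formally unramified morphisms}\label{sec-diff}
The conditions below can be checked on affine open subschemes of the
source and the target, so the following proposition gives
\cite[2.5(1)]{NS} for any morphism of schemes. The implication
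$(a)\Rightarrow(c)$ is also in \cite[3.3]{vojta}.

\begin{prop}\label{unram}
For a $k$-algebra $R$, the following are equivalent:

(a) $R$ is formally unramified over $k$;

(b) $R\to A_m(R)$ is an isomorphism for some $m$ with
$1\leq m\leq\infty$;

(c) $R\to A_m(R)$ is an isomorphism for all $m\leq\infty$.

\noindent For Noetherian $R$, one can add to this list:

(d) $A(R)$ is Noetherian.
\end{prop}
\begin{proof}
Under (a), uniqueness of infinitesimal lifts shows that every jet, and
hence every arc, equals its constant term. This gives (c), which
implies (b), and (d) if $R$ is Noetherian.

Conversely, let $M=\bigoplus_n\Omega_{R/k}\,e_n$, where $n$ runs
through the integers with $1\leq n\leq m$, and make $R\oplus M$ into a
ring with $M^2=0$. By the Leibniz rule,
$r\mapsto r+\sum_n(dr)\,e_nt^n$ is an $m$-jet (an arc if $m=\infty$).
It defines a surjection of $R$-algebras $A_m(R)\to R\oplus M$. Thus
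(b) forces $M=0$, and (d) forces $M$ to be finitely generated for
$m=\infty$. In both cases $\Omega_{R/k}=0$, which is equivalent to (a)
\cite[17.2.1]{ega44}.
\end{proof}

\section{Topology of arc schemes}

\subsection{Decomposition into irreducible components}\label{sec-decomp}

\begin{theorem}\label{main}
Let $X$ be a scheme over a ring $k$, and let $Z$ be a closed subset
whose complement $U$ is formally smooth over $k$. Then
$$Y\mapsto \LL(Y)\setminus\LL(Z)$$
is a bijection from the set of irreducible components of $X$ that meet
$U$ onto the set of irreducible components of $\LL(X)\setminus\LL(Z)$.
\end{theorem}
\begin{proof}
Let $Y$ be a component that meets $U$, with generic point $\xi$, and
put
$$W_Y=\LL(Y)\setminus\LL(Z)=\{\varphi\mid\varphi(\eta)\in Y\cap U\}.$$
The sets $W_Y$ are closed in $\LL(X)\setminus\LL(Z)$ and cover it.

If $V$ is an affine open subscheme of $U$ that meets $Y$, then
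$\pi_0^{-1}(Y\cap V)$ is irreducible and its generic point $\gamma_Y$
lies over $\xi$, by Proposition \ref{retract}. This point is also the
generic point of the fiber $\pi_0^{-1}(\xi)$, so it does not depend on
$V$. Since $\gamma_Y(\eta)$ specializes to $\xi$, it equals $\xi$.
Hence $\gamma_Y$ lies in $W_Y$, and in no other $W_{Y'}$.

Given $\varphi\in W_Y$, choose $V$ containing $\varphi(\eta)$. By
Lemma \ref{shift}, $\varphi$ is a specialization of a point of
$\pi_0^{-1}(Y\cap V)$, and therefore of $\gamma_Y$. So the $W_Y$ are
irreducible, and none of them contains another. Every irreducible
closed subset of the scheme $\LL(X)\setminus\LL(Z)$ has a generic
point, and thus lies in some $W_Y$. The theorem follows.
\end{proof}

\begin{cor}[Nicaise--Sebag]\label{field}
Let $X$ be a scheme of finite type over an arbitrary field $k$.
\begin{enumerate}
\item If $X$ is irreducible, then $\LL(X)\setminus\LL(nSm(X))$ is
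irreducible, unless it is empty. It is empty iff $X$ has no smooth
point.
\item The irreducible components of $\LL(X)\setminus\LL(nSm(X))$ are
the sets $\LL(Y)\setminus\LL(nSm(X))$, with $Y$ a geometrically
reduced irreducible component of $X$. Distinct $Y$ give distinct
components.
\end{enumerate}
\end{cor}
\begin{proof}
Take $Z=nSm(X)$ in Theorem \ref{main}. A component meets the smooth
locus iff it is geometrically reduced: smooth $k$-schemes are
geometrically reduced, and a geometrically reduced $k$-scheme of
finite type has a dense smooth open subscheme \cite[Tags 056T and
056V]{stacks}.
\end{proof}

\begin{remark}
Corollary \ref{field} is \cite[3.15]{NS} with its conventions made
explicit. Geometric reducedness has to be tested on $\OO_{X,\xi}$, and
the empty set has to be allowed in (1), as one sees from
$X=\Spec k[\varepsilon]/(\varepsilon^2)$.
\end{remark}

\subsection{Kolchin's theorem for arbitrary schemes in characteristic
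zero}\label{sec-kolchin}
We will use that separable field extensions, in particular all field
extensions in characteristic zero, are formally smooth
\cite[Ch.\,0, 19.6.1]{ega41}. The proof below follows the pattern of
\cite[3.6(2)]{NS}, but we first reduce to the case of finite type. A
discrete valuation then suffices, much as in the second half of the
proof of \cite[2.12]{IK}.

\begin{theorem}\label{kolchin}
Let $X$ be any scheme over a field $k$ of characteristic zero. The
irreducible components of $\LL(X)$ are the sets $\LL(Y)$, with $Y$ an
irreducible component of $X$, and distinct $Y$ give distinct
components. If $\xi$ is the generic point of $Y$, then
$\LL(\Spec k(\xi))$ is dense in $\LL(Y)$.
\end{theorem}
\begin{proof}
The scheme $\LL(\Spec k(\xi))$ is integral by Proposition
\ref{retract}, and its generic point lies in $\LL(Y)$ and in no other
$\LL(Y')$. As in Theorem \ref{main}, it is therefore enough to prove
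the density. We may assume that $X=Y=\Spec R$, with $R$ a domain.
Since $A(k(\xi))=A(R)\otimes_Rk(\xi)$, we must prove the following:
\textit{if $fa=0$ with $0\neq f\in R$ and $a\in A(R)$, then $a$ is
nilpotent.} The functor $A(\cdot)$ is a left adjoint, so it commutes
with direct limits, and we may assume that $R$ is finitely generated.

Suppose that $a(\varphi)\neq 0$ for some point $\varphi$. By Lemma
\ref{shift} we may assume that $\varphi(0)=\varphi(\eta)$. Call this
point $x$. The arc $\varphi$ then factors as $R\to k(x)\to K[[t]]$.
Moreover $x\neq\xi$, because $f$ vanishes at $x$.

Let $X'$ be the normalization of the blow-up of $X$ along the closure
of $x$. It is a normal variety, proper and birational over $X$. The
inverse image of the closure of $x$ is a divisor, and one of its
generic points $y$ maps to $x$. The ring $\OO=\OO_{X',y}$ is a
discrete valuation ring containing $R$. As $k$ is perfect, $X'$ is
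smooth at the regular point $y$, so $\OO$ is formally smooth. By
Proposition \ref{retract}, $A(\OO)$ is a domain containing $\OO$.
Hence $a$ maps to zero in $A(\OO)$.

Enlarging $K$, we can extend the embedding $k(x)\to K[[t]]/(t)=K$ to
$k(y)$. Apply Lemma \ref{lift} over the base $k(x)$, with
$C_n=K[[t]]/(t^n)$ viewed as a $k(x)$-algebra through $\varphi$. It
extends $\varphi$ to a morphism $k(y)\to K[[t]]$, and hence to an arc
$\OO\to K[[t]]$. So the evaluation map $A(R)\to K$ factors through
$A(\OO)$, and $a(\varphi)=0$. This is a contradiction.
\end{proof}

\subsection{Arcs on curves}\label{sec-curves}
Let $X$ be of finite type over a field $k$. As in \cite{NS}, let
$\LL(X)_{alg}$ be the set of points of $\LL(X)$ whose residue field is
algebraic over $k$. Let $\LL cu(X)$ be the subset of those $\varphi$
for which $k(\varphi(\eta))$ has transcendence degree at most one over
$k$.

We use Hensel's Lemma in the following form \cite[7.3]{eisenbud}: if
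$Q$ is a polynomial over $k[[t]]$ and $y\in k[[t]]$ is such that
$Q'(y)$ has order $e$ and $Q(y)\equiv 0\bmod t^N$ with $N>2e$, then
$Q$ has a root congruent to $y$ modulo $t^{N-e}$. The proof of (1)
below is the familiar Newton step, which also underlies \cite{Gr}. The
point is that the uniform bound in Greenberg's theorem can be avoided,
even for (2).

\begin{theorem}\label{approx}
Let $X$ be a scheme of finite type over an arbitrary field $k$.
\begin{enumerate}
\item For each $\varphi\in\LL(X)_{alg}$ and each $n\geq 0$ there is a
point $\psi\in\LL cu(X)$ with $\pi_n(\psi)=\pi_n(\varphi)$. That is,
$\LL cu(X)$ is $t$-adically dense in $\LL(X)_{alg}$.
\item The set $\LL cu(X)$ is Zariski dense in $\LL(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Arc and jet schemes commute with extension of the base field, by their
universal property. The surjection
$\LL(X)\times_k k^{alg}\to\LL(X)$ maps $\LL cu(X\times_k k^{alg})$
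into $\LL cu(X)$. So we may assume that $k$ is algebraically closed,
and that $X=\Spec R$.

(1) Replacing $R$ by its image under $\varphi$, we may assume that
$R\subset k[[t]]$. As $k$ is perfect, the fraction field of $R$ has
the form $k(x,y)$, with $x=(x_1,\ldots,x_d)$ algebraically independent
and $y$ separable algebraic over $k(x)$. Replacing some of these
elements by their inverses, we may assume that they lie in $k[[t]]$.
Let $P$ be an irreducible polynomial over $k$ with $P(x,y)=0$. Then
$(\partial_yP)(x,y)$ is non-zero; let $e$ be its order. Write a finite
set of generators of $R$ as $G_j(x,y)/H(x,y)$, where the $G_j$ and $H$
are polynomials.

For $N>2e$, choose $x'\in k[t]^d$ with $x'\equiv x\bmod t^N$. Then
$P(x',y)\equiv 0\bmod t^N$, and $(\partial_yP)(x',y)$ has order $e$.
Hensel's Lemma gives $y'\equiv y\bmod t^{N-e}$ with $P(x',y')=0$. If
$N$ is large, then $H(x',y')\neq 0$ and
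$$\frac{G_j(x',y')}{H(x',y')}-\frac{G_j(x,y)}{H(x,y)}\in
t^{n+1}k[[t]]\qquad\mbox{for all }j.$$
Since $P$ generates the ideal of relations between $x$ and $y$, the
substitution $(x,y)\mapsto(x',y')$ defines an arc $\psi:R\to k[[t]]$
congruent to $\varphi$ modulo $t^{n+1}$. The polynomial
$P(x',\cdot\,)$ is non-zero, so $y'$ is algebraic over $k(t)$. The
same then holds for the image of $\psi$, and $\psi\in\LL cu(X)$.

(2) Let $a\in A(R)$ be non-zero at some point $\varphi$. We must find
a point of $\LL cu(X)$ where $a$ is non-zero. Since $a$ involves only
finitely many of the coefficients $r_m$, part (1) shows that it is
enough to find a $k$-rational point with this property.

By Lemma \ref{shift} we may assume that $\varphi(0)=\varphi(\eta)$.
The closure of this point is a variety over a perfect field, so it has
a dense smooth affine open subscheme, and $\varphi$ is an arc on that
subscheme. Hence we may assume that $R$ is a smooth domain. In the
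notation of Proposition \ref{retract}, $\rho(a)$ is then a non-zero
polynomial with coefficients in $R$. By the Nullstellensatz, some
$k$-morphism $B\to k$ does not annihilate $\rho(a)$. Its composition
with $\rho$ is the required point.
\end{proof}

\end{document}
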